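# Genus-one horizontal decompositions by ping-pong

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisca and Parma classified the closed oriented 4-manifolds of Euler characteristic at most 3 that admit a horizontal handle decomposition of genus one. We give a short proof, in which one ping-pong argument on the Farey tessellation replaces their analysis of Diophantine equations. The argument does not depend on the number of handles, so it also yields the classification for every Euler characteristic.

## 1. Introduction

Let $X$ be a closed, connected, oriented, smooth 4-manifold. Consider a handle decomposition of $X$ with one 0-handle, one 4-handle, and $h_i$ handles of index $i=1,2,3$. Following [LP1], it is *horizontal of genus one*, or a *$(1,h_1,h_2,h_3)$-decomposition*, if:

- the boundary of the union of the 0- and 1-handles has a splitting $H\cup (T\times[0,1])\cup H'$, where $T$ is a torus and $H,H'$ are solid tori;
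- the $i$-th 2-handle is attached along an essential simple closed curve $\gamma_i\times\{t_i\}$, where $0<t_1<\dots<t_{h_2}<1$;
- each framing differs from the surface framing by $\pm1$.

For coprime $p>q\ge0$, let $B_{p,q}$ be the rational homology ball smoothing the singularity $\frac1{p^2}(pq-1,1)$. Let $D_{p,q}=B_{p,q}\cup-B_{p,q}$ be its double. In particular $B_{1,0}=B^4$ and $D_{1,0}=S^4$.

**Theorem 1 (Lisca–Parma).** *Suppose $X$ has a horizontal decomposition of genus one. Then, possibly after reversing orientation, $X$ is diffeomorphic to*

$$S^4,\quad S^1\times S^3,\quad \pm\mathbb{CP}^2\#(S^1\times S^3),\quad \pm\mathbb{CP}^2\#\pm\mathbb{CP}^2\#(S^1\times S^3)\quad\text{or}\quad D_{p,q}$$

*if $\chi(X)\le2$, and to*

$$\mathbb{CP}^2,\quad \mathbb{CP}^2\#D_{p,q},\quad \mathbb{CP}^2\#2\overline{\mathbb{CP}}^2\#(S^1\times S^3)\quad\text{or}\quad 3\mathbb{CP}^2\#(S^1\times S^3)$$

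*if $\chi(X)=3$.*

The case $h_3=1$ is the main theorem of [LP2], Theorem 1.1 there. If $h_3=0$, then $X$ is simply connected, so only $S^4$ and $\pm\mathbb{CP}^2$ remain. That case is [LP1, Theorem 1.7]. The applications in [LP2] to embeddings of rational balls are not revisited here.

### Previous work

The only proof of Theorem 1 that I know of is the original one. It encodes the 2-handles as a word in Dehn twists and simplifies the word by Hurwitz moves. For three twists, a trace formula leads to four Markov-type equations. Their minimal solutions are found by descent and tested for realizability by curves, and the resulting Kirby diagrams are simplified one at a time. Two twists require another equation. The case $h_1=0$ is reduced to [LP1], which has its own Diophantine analysis.

Normal forms for words in torus twists go back to Livné and Moishezon [Mo], who treated right-handed twists with product the identity. Matsumoto [Ma] allowed twists of both signs. Hayano [Ha, §3] used charts to find a normal form for words of right-handed twists whose product preserves a curve. Behrens, Cavalcanti and Klaasse [BCK] built on his work to classify boundary Lefschetz fibrations over the disc, a one-sign analogue of Theorem 2 below.

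### What is new

We keep Lisca and Parma's encoding and replace the rest of their proof by two steps.

1. Proposition 4 extends Hayano's normal form to twists of both signs. Its proof combines Nielsen-style reduction with Klein's ping-pong argument, and treats all lengths and signs at once.
2. The 4-manifold can be read off directly from the normal form. For Theorem 1, the most complicated link left to simplify is a Hopf link.

Sections 2–4 contain the complete proof of Theorem 1, and use no result of [LP1] or [LP2]. Section 5 derives the following extension, which to my knowledge is new.

**Theorem 2.** *$X$ has a horizontal decomposition of genus one if and only if it is diffeomorphic to*

$$(S^1\times S^3)\#a\,\mathbb{CP}^2\#b\,\overline{\mathbb{CP}}^2\qquad\text{or}\qquad D_{p,q}\#a\,\mathbb{CP}^2\#b\,\overline{\mathbb{CP}}^2\#c\,(S^2\times S^2)$$

*for some $a,b,c\ge0$ and coprime $p>q\ge0$.*

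### Background

We use elementary handle calculus [GS] and four standard facts. In $S^1\times S^2=\partial(S^1\times B^3)$, take $T=S^1\times(\text{equator})$, with basis $\mu=S^1\times\mathrm{pt}$ and $\lambda=\mathrm{pt}\times(\text{equator})$. Orient these curves so that $p\mu+q\lambda$ has surface framing $pq$ in the usual dotted-circle diagram.

**(F1)** Surgery on $\gamma\times\{t\}$, with framing $\pm1$ relative to the surface, amounts to cutting along $T\times\{t\}$ and regluing by a Dehn twist $g$ about $\gamma$. The two framings give inverse twists [Li]. Thus a curve $c$ just below this level becomes isotopic to $g(c)$ just above it, preserving surface framings.

**(F2)** Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LaP].

**(F3)** The double of a 4-dimensional 2-handlebody is obtained by adding a 0-framed meridian to each 2-handle, followed by 3-handles and a 4-handle [GS, Example 4.6.3].

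**(F4)** $B_{p,q}$ is $S^1\times B^3$ with a 2-handle attached along $p\mu-q\lambda$, with framing one less than the surface framing [LM, §3.2].

## 2. From handles to words

The *slope* of the curve $p\mu+q\lambda$ is $q/p\in\mathbb Q\cup\{\infty\}$, so $\lambda$ has slope $\infty$. The mapping class group $SL_2(\mathbb Z)$ of $T$ acts on slopes by Möbius transformations.

A *twist* is a right- or left-handed Dehn twist $g\colon v\mapsto v\pm(\gamma\cdot v)\gamma$ about an essential curve $\gamma$. Its slope $s(g)$ is the slope of $\gamma$. Note that $s(fgf^{-1})=f(s(g))$.

A *word* is a sequence $(g_1,\dots,g_n)$ of twists, and its *product* is $g_n\cdots g_1$. Subwords always consist of consecutive letters. A word is *closed* if its product fixes $\infty$. The product then acts on slopes by an integer translation.

*Hurwitz equivalence* $\sim$ is generated by the move $(g,h)\sim(h,hgh^{-1})$ on adjacent letters. It preserves the product. If $u$ is a subword with product $f$, repeated moves give

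$$(g,u)\sim(u,fgf^{-1}),\qquad (u,g)\sim(f^{-1}gf,u).\tag{1}$$

A word prescribes horizontal 2-handles on $S^1\times B^3$, listed from the lowest level to the highest. By (F1), the new boundary has the Heegaard diagram $(g_n\cdots g_1(\lambda),\lambda)$. So it is $S^1\times S^2$ exactly when the word is closed. For a closed word $w$, adding a 3-handle and a 4-handle gives a closed manifold $X(w)$, well defined by (F2). Its Euler characteristic is the length of $w$.

**Lemma 3.** *Every $X$ with a horizontal decomposition of genus one is diffeomorphic to $X(w)$ for some closed word $w$. If $w\sim w'$, then $X(w)\cong X(w')$.*

*Proof.* By (F1), the boundaries before and after attaching the 2-handles both have genus-one splittings. Hence $h_1,h_3\le1$. We first arrange that $h_1=h_3=1$.

If $h_1=0$, write the 0-handle as $S^1\times B^3$ with a cancelling horizontal 2-handle along $\mu$. The level tori above this handle are Heegaard tori of $S^3$. The genus-one splitting of $S^3$ is unique up to isotopy, so we may assume that the original attaching curves lie on these tori.

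If $h_3=0$, a level torus above all the 2-handles is a Heegaard torus of the final boundary $S^3$. A $(1,1)$-curve of this splitting is an unknot with surface framing $\pm1$. A 0-framed 2-handle along it is therefore horizontal. Add this handle together with a cancelling 3-handle.

Now $H$ and $H'$ have the same meridian, so the splitting is diffeomorphic to the standard splitting of $S^1\times S^2$. By (F2), $X\cong X(w)$ for a closed word $w$.

Finally, let $(g,h)$ be adjacent letters, with $g$ a twist about $\gamma$. Attach the handle of $h$ first, and isotope $\gamma$ upward across its level. By (F1), it arrives as $h(\gamma)$, with the same relative framing. This realizes the move $(g,h)\sim(h,hgh^{-1})$. ∎

## 3. The normal form

**Proposition 4.** *Every closed word is Hurwitz equivalent to a concatenation $w_\infty\,w_{\rm pair}\,w_{\rm int}$ of three closed words, possibly empty, such that:*

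- *every letter of $w_\infty$ has slope $\infty$;*
- *$w_{\rm pair}$ is a concatenation of pairs $(g,g^{-1})$ of finite slope;*
- *every letter of $w_{\rm int}$ has integer slope.*

### The Farey tessellation

The Farey tessellation of the upper half-plane joins two slopes by an edge when the corresponding curves meet once. It is an $SL_2(\mathbb Z)$-invariant ideal triangulation whose dual graph is a tree.

An edge with finite endpoints $q/p$ and $q'/p'$, where $p,p'>0$, spans an open *Farey interval* in $\mathbb R$. The third vertex of the triangle directly beneath this edge is the mediant $(q+q')/(p+p')$. Recall that:

- two Farey intervals are nested or disjoint;
- a rational inside a Farey interval has larger denominator than both endpoints;
- each non-integer rational is the mediant of exactly one Farey interval, whose endpoints are its *parents*.

The *depth* of a triangle is its distance, in the dual tree, from the set of triangles with vertex $\infty$. For a slope $z$, let $d(z)$ be the least depth of a triangle with vertex $z$.

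Let $z$ be a rational in a Farey interval, and let $\Delta$ be the triangle directly beneath the edge spanning that interval. For every $f\in SL_2(\mathbb Z)$,

$$\operatorname{depth}(f\Delta)<\operatorname{depth}(\Delta)\quad\Longrightarrow\quad d(f(z))<d(z).\tag{2}$$

Indeed, let $k$ be the distance from $\Delta$ to the nearest triangle with vertex $z$. Every path from a triangle at $z$ to a triangle at $\infty$ passes through $\Delta$. So $d(z)=\operatorname{depth}(\Delta)+k$, whereas $d(f(z))\le\operatorname{depth}(f\Delta)+k$.

### Ping-pong intervals

We assign a bounded open interval $I(f)$ to two kinds of elements $f\in SL_2(\mathbb Z)$.

*Type A: $f(\infty)$ is an integer.* Then $f(z)=b-1/(z-a)$ for integers $a,b$. Put $I(f)=(a-1,a+1)$. The inverse also has type A, and $I(f^{-1})=(b-1,b+1)$.

A twist of finite slope $q/p$ sends $\infty$ to a fraction with denominator $p^2$. So a twist has type A exactly when its slope is an integer.

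*Type B: $f$ is a twist of finite, non-integer slope.* Write its curve as $\gamma=\alpha+\beta$, where $\alpha,\beta$ represent the parents of $s(f)$ with positive denominators. Since $\gamma\cdot\alpha=-\gamma\cdot\beta=\pm1$, there is a unique way to name the parents so that

$$f(\alpha)=\alpha-\gamma=-\beta.$$

Let $I(f)$ be the Farey interval between the slopes of $\alpha$ and $\gamma$. Then $I(f^{-1})$ is the Farey interval between the slopes of $\beta$ and $\gamma$. Note that $s(f)$ is the endpoint of $I(f)$ with the larger denominator, and that $I(f)$ determines $f$.

**Lemma 5.** *Let $f$ have type A or B.*

*(a) $f$ maps the complement of $\overline{I(f)}$ in $\mathbb R\cup\{\infty\}$ onto $I(f^{-1})$.*

*(b) If $z\in I(f)$ is rational and not an integer, then $d(f(z))<d(z)$.*

*Proof.* In type A, (a) is clear from the formula. For (b), $z$ lies between $a$ and $a\pm1$. The triangle $\{a,a\pm\frac12,a\pm1\}$ has depth 1, and its image $\{\infty,b\mp2,b\mp1\}$ has depth 0. Apply (2).

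In type B, $f$ sends $\alpha,\ \alpha+\gamma,\ \gamma$ to $-\beta,\ \alpha,\ \gamma$. So it maps $I(f)$ onto the arc between the slopes of $\beta$ and $\gamma$ that contains the slope of $\alpha$. The other arc is $I(f^{-1})$, which gives (a). The same formula shows that $f$ sends the triangle directly beneath the edge of $I(f)$ to the triangle directly above it. Now (2) gives (b). ∎

### Proof of Proposition 4

We use induction on the length of the closed word $w$, which we may assume is nonempty.

Suppose some word equivalent to $w$ has a nonempty proper closed subword. Move that subword to the front by (1). This writes $w$, up to equivalence, as a concatenation of two shorter closed words. Put each in normal form and sort the resulting closed pieces by (1). Sorting only translates slopes by integers, so it preserves the three kinds of pieces.

So assume that no word equivalent to $w$ has such a subword. Among these words choose one, $(g_1,\dots,g_n)$, minimizing $\sum d(s(g_i))$. Each of the following would be a closed subword, hence the whole word, and we would be done:

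$(*)$ a letter of slope $\infty$; an adjacent pair $(g,g^{-1})$; a nonempty closed subword with all slopes integers.

We assume that none of them occurs and derive a contradiction.

Cut the word into as few *blocks* as possible, where a block is either a single letter of type B, or a subword with integer slopes whose product has type A. Such a cutting exists, because each single letter is a block.

**Claim.** *If consecutive blocks have products $f$ and $f'$, in this order, then $I(f^{-1})\cap I(f')=\emptyset$.*

Moving a type B letter across a neighbouring block, as in (1), changes no other letter. So minimality and Lemma 5(b) give

$$s(f)\notin I(f')\ \text{ if $f$ has type B},\qquad s(f')\notin I(f^{-1})\ \text{ if $f'$ has type B}.\tag{3}$$

Suppose the two intervals meet.

*Both blocks have type A.* Write $f(\infty)=b$ and $f'(z)=b'-1/(z-a')$. Then $|b-a'|\le1$, so $f'f(\infty)=b'-1/(b-a')$ is $\infty$ or an integer. The first possibility is excluded by $(*)$. In the second, the two blocks could be merged into one.

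*The types differ.* The type B interval and the slope of its letter lie in a common interval $(k,k+1)$ with $k\in\mathbb Z$. A type A interval that meets $(k,k+1)$ contains it. This contradicts (3).

*Both blocks have type B.* The two Farey intervals are nested. If they are equal, then $f'=f^{-1}$, which is excluded by $(*)$. Otherwise the smaller interval has an endpoint inside the larger one. Its endpoint of larger denominator must then lie inside, contradicting (3).

This proves the claim.

Let $f_1,\dots,f_m$ be the products of the blocks, in order. By Lemma 5(a), $f_1(\infty)\in I(f_1^{-1})$. This open interval is disjoint from $I(f_2)$, and hence from its closure. So $f_2f_1(\infty)\in I(f_2^{-1})$. Continuing in this way,

$$f_m\cdots f_1(\infty)\in I(f_m^{-1})\subset\mathbb R.$$

Thus the word is not closed, a contradiction. ∎

## 4. Proof of Theorem 1

We identify the three kinds of pieces. The observations in (a) and (b) also appear in [LP2].

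**Lemma 6.**

*(a) If $g$ has slope $\infty$ and $w$ is closed, then $X(g,w)\cong\pm\mathbb{CP}^2\#X(w)$. The two twists of slope $\infty$ give opposite signs.*

*(b) In an adjacent pair $(g,g^{-1})$, a handle slide turns the second attaching curve into a 0-framed meridian of the first. The manifolds $X(g,g^{-1})$ with $g$ of finite slope are exactly the $D_{p,q}$.*

*(c) If $w$ is a closed word of $n\ge1$ letters with integer slopes, then $X(w)$ is given by a linear chain of $n-1$ framed unknots in $S^3$, a 3-handle and a 4-handle.*

*Proof.* (a) The lowest curve bounds a meridian disc of the solid torus below it. This disc misses the other curves and induces the surface framing. So the curve is a split $\pm1$-framed unknot.

(b) The two curves cobound a vertical annulus that misses the other curves. Relative to this annulus their framings are $+1$ and $-1$, in some order. Subtracting the first handle from the second along the annulus gives a meridian of the first, with framing $1-1=0$.

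By (F3), $X(g,g^{-1})$ is therefore the double of $S^1\times B^3$ with the handle of $g$ attached. A full twist of $S^1\times B^3$ about the polar axis shifts slopes by 1. A reflection of $B^3$ in a plane through that axis negates slopes and relative framings. So by (F4), the manifolds being doubled are exactly the $\pm B_{p,q}$.

(c) Let $W_i$ be $S^1\times B^3$ with the first $i$ 2-handles attached. Let $N_i$ be the solid torus, containing $H'$, that lies above a level just below $t_i$. Each $\gamma_i$ meets $\lambda$ once, so it is a core of $N_i$. For the same reason the first 2-handle cancels the 1-handle, and $W_1=B^4$. Since $N_2$ is a Heegaard solid torus of $\partial W_1=S^3$, the curve $\gamma_2$ is an unknot there.

Surgery on the core $\gamma_i$ turns $N_i$ into a solid torus whose core is the belt circle of the $i$-th handle. By (F1), this new solid torus is $N_{i+1}$ with a collar added, so $\gamma_{i+1}$ is also a core of it. Hence $\gamma_{i+1}$ is isotopic in $\partial W_i$ to that belt circle, that is, to a meridian of the $i$-th attaching curve. By induction, $W_n$ is given by a linear chain $\gamma_2,\dots,\gamma_n$. ∎

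**Proof of Theorem 1.** By Lemma 3 and Proposition 4, $X\cong X(w_\infty w_{\rm pair}w_{\rm int})$ for a word of length $\chi(X)\le3$. Let $k$ be the length of $w_\infty$. By Lemma 6(a), $X$ is the connected sum of $X'=X(w_{\rm pair}w_{\rm int})$ and $k$ summands $\pm\mathbb{CP}^2$.

A single twist of integer slope does not fix $\infty$. So each of $w_{\rm pair}$ and $w_{\rm int}$ has length at least 2 if it is nonempty, and at most one of them is nonempty. There are four cases. In the last two, surgery on the chain of Lemma 6(c) gives $S^1\times S^2$, so its linking matrix is singular.

- Both words are empty. Then $X'=S^1\times S^3$ and $k\le3$.
- $w_{\rm pair}$ is one pair. Then $X'\cong D_{p,q}$ and $k\le1$.
- $w_{\rm int}$ has length 2. The chain is a 0-framed unknot, which cancels the 3-handle. So $X'\cong S^4$ and $k\le1$.
- $w_{\rm int}$ has length 3. The chain is a Hopf link whose framings satisfy $e_1e_2=1$, so $e_1=e_2=\pm1$. Blowing down one component leaves a 0-framed unknot. So $X'\cong\pm\mathbb{CP}^2$ and $k=0$.

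Since $S^1\times S^3$ and $D_{p,q}$ have orientation-reversing diffeomorphisms, this is the list in Theorem 1. ∎

## 5. Arbitrary Euler characteristic

We now prove Theorem 2. Call a manifold *standard* if it is a connected sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$, the empty sum being $S^4$. Both $S^2$-bundles over $S^2$ are standard.

We use the usual meridian trick [GS, §5.1]. Suppose an attaching curve $K$ has a 0-framed meridian. Slides over the meridian change any crossing of $K$ with itself or with another attaching curve, and change the framing of $K$ by any even number. So in a diagram with at most one dotted circle, $K$ matters only through its *data* $(p,e)\in\mathbb Z\oplus\mathbb Z/2$. Here $p$ is its linking number with the dotted circle (zero if there is none), and $e$ is the parity of its framing. If $p=0$, then $K$ and its meridian split off as an $S^2$-bundle summand, which is $S^2\times S^2$ when $e=0$.

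**Lemma 7.** *If $w$ is a nonempty closed word with integer slopes, then $X(w)$ is standard.*

*Proof.* This is the classical reduction of a linear plumbing. Let $e_1,\dots,e_m$ be the framings of the chain in Lemma 6(c). The leading principal minors of its linking matrix satisfy $M_i=e_iM_{i-1}-M_{i-2}$, with $M_0=1$ and $M_{-1}=0$. If all $|e_i|\ge2$, then $|M_i|$ increases strictly, contradicting $M_m=0$. So some $e_i$ is $0$ or $\pm1$.

If $e_i=\pm1$, blow that component down. This splits off $\pm\mathbb{CP}^2$ and leaves a shorter chain.

If $e_i=0$ and $m\ge2$, choose a neighbour $K$ of the $i$-th component. If there is a second neighbour, slide it over $K$ to unlink it from the $i$-th component. That component is now a 0-framed meridian of $K$. The two split off as an $S^2$-bundle summand, leaving a chain of length $m-2$.

The boundary remains $S^1\times S^2$ throughout. So the process ends with one 0-framed unknot, which gives $S^4$. ∎

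**Proof of Theorem 2.** *Necessity.* By Lemma 3, Proposition 4 and Lemma 6(a), it suffices to identify $X'=X(w_{\rm pair}w_{\rm int})$. By Lemma 6(b), the pairs give curves $K_1,\dots,K_r$ with 0-framed meridians. If $K_j$ has slope $q_j/p_j$ with $p_j>0$, its data are $(p_j,\,p_jq_j+1)$.

Suppose $w_{\rm int}$ is nonempty. Its handles link the dotted circle once. Slide each $K_j$ over one of them until $K_j$ has linking number 0 with the dotted circle. Then $X'$ is the connected sum of $X(w_{\rm int})$ and $r$ sphere bundles, so it is standard by Lemma 7. This is the case $D_{p,q}=D_{1,0}$ of the theorem.

Suppose $w_{\rm int}$ is empty. If $r=0$, then $X'=S^1\times S^3$. Otherwise, by (F3), $X'$ is the double of the handlebody $W$ formed by $S^1\times B^3$ and the handles $K_j$. A handle slide in $W$ adds the data of one handle to those of another, or subtracts them. Euclid's algorithm therefore reduces the data to

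$$(p,e_1),\ (0,e_2),\ \dots,\ (0,e_r),\qquad p=\gcd(p_1,\dots,p_r).$$

We can also arrange that $e_1\equiv p+1\pmod 2$:

- If $p$ is odd, a full twist of the 1-handle changes $e_1$ by $p^2\equiv1$.
- If $p$ is even, all the original framings were odd. The moves are invertible and linear, so some $e_j$ is still odd. If $e_1$ is even, slide the first handle over that one.

The first handle now has the data of a horizontal handle of slope $1/p$, and the others split off. By Lemma 6(b), $X'$ is the connected sum of some $D_{p,q}$ and a standard manifold.

*Sufficiency.* The empty word gives $S^1\times S^3$. Given $p$ and $q$, choose $g$ with $X(g,g^{-1})\cong D_{p,q}$, and take $c+1$ copies of this pair. Subtracting the first handle of $W$ from the other $c$ gives each of them the data $(0,0)$. So this word gives $D_{p,q}\#c\,(S^2\times S^2)$. In both cases, prefixing letters of slope $\infty$ adds any number of summands $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}^2$. ∎

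## References

[BCK] S. Behrens, G. R. Cavalcanti and R. L. Klaasse, *Classification of boundary Lefschetz fibrations over the disc*, arXiv:1706.09207.

[GS] R. E. Gompf and A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

[Ha] K. Hayano, *On genus-1 simplified broken Lefschetz fibrations*, Algebr. Geom. Topol. 11 (2011), 1267–1322.

[LaP] F. Laudenbach and V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972), 337–344.

[Li] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. 76 (1962), 531–540.

[LM] Y. Lekili and M. Maydanskiy, *The symplectic topology of some rational homology balls*, Comment. Math. Helv. 89 (2014), 571–596; arXiv:1202.5625.

[LP1] P. Lisca and A. Parma, *Horizontal decompositions, I*, arXiv:2205.00482.

[LP2] P. Lisca and A. Parma, *Horizontal decompositions, II*, arXiv:2302.14606.

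[Ma] Y. Matsumoto, *Torus fibrations over the 2-sphere with the simplest singular fibers*, J. Math. Soc. Japan 37 (1985), 605–636.

[Mo] B. Moishezon, *Complex Surfaces and Connected Sums of Complex Projective Planes*, with an appendix by R. Livné, Lecture Notes in Mathematics 603, Springer, 1977.
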